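# Exact Energetics of Paired Quantum Hall States at ν = 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy of paired quantum Hall states at filling $\nu=2$ is studied analytically, with the unscreened Coulomb interaction and all Landau levels retained. We prove that, in the thermodynamic limit, the paired phase contains states below the filled Landau level at every magnetic field. These states come arbitrarily close to the exact ground-state energy per electron, as do states of the conventional phase. We also prove a sharp inequality for opposite-spin correlations, which excludes pairs smaller than $1/\sqrt2$ magnetic lengths at every field.

---

In the usual account of the integral quantum Hall effect, the $\nu=2$ state is obtained by filling the lowest Landau level once for each spin. Interactions mix in higher levels to a degree set by $y=(e^2/\epsilon l)/\hbar\omega_c$, where $l$ is the magnetic length. This ratio grows as the field is lowered. Prompted by observations of direct transitions from $\nu=2$ to an insulator, Tikofsky and Kivelson [1] proposed a second phase at the same filling. In this $2b$ phase, electrons form singlet pairs and the pairs form a bosonic Laughlin liquid at filling $1/2$. The conventional phase is called $2a$.

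The energetic evidence for the $2b$ phase is the Monte Carlo study of Pikus and Tikofsky [2]. They multiplied the filled level by a permanent of pair functions and, with up to 16 electrons, found a lower energy for $y\gtrsim1$. They noted that a conclusive test would set the best $2b$ state against the best $2a$ state, and judged this infeasible. We know of no later work on that comparison. Subsequent studies treat other competitors, such as Hartree–Fock Hall crystals, which undercut the filled level from $y\approx1.75$ [3]. In this letter we carry out the comparison exactly, lower the threshold from $y\sim1$ to zero, and bound the size of the pairs from below.

We use the spherical geometry [4] and units $l=\hbar\omega_c=1$. There are $N$ electrons of each spin and $N-1$ flux quanta. The sphere has diameter $D=\sqrt{2(N-1)}$, and the mean density is $\varrho=2N/\pi D^2$. With chord distances $r_{ij}$ and a neutralizing background,
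$$H=K+yU,\qquad K=\tfrac12\sum_i\boldsymbol\pi_i^2,\qquad U=\sum_{i<j}\frac1{r_{ij}}-\frac{4N^2}{D}.\tag1$$
Let $E_0$ be the exact ground-state energy. In stereographic coordinates, the Laughlin state of $N$ particles is
$$\Lambda_m=\prod_{i<j}(z_i-z_j)^m\prod_i(1+|z_i|^2)^{-m(N-1)/2}.\tag2$$
The filled level is $\Phi_a=\Lambda_1(\uparrow)\Lambda_1(\downarrow)$, with energy $E_F$. The Laughlin liquid of pairs is $\Phi_b=\Lambda_2$.

To say which wavefunctions belong to each phase, we adopt the standard rule that local unitary maps preserve the phase [5]. A single layer of such maps will suffice. Cut the sphere into cells $\Omega$ of diameter at most $L$.

- A *$2a$ state of range $L$* is $(\bigotimes_\Omega T_\Omega)\Phi_a$, where $T_\Omega$ is a unitary on the Fock space of $\Omega$ that commutes with number and spin.
- A *$2b$ state of range $L$* is $(\bigotimes_\Omega T_\Omega)\Phi_b$, where $T_\Omega$ is an isometry taking $n$ bosons in $\Omega$ to a singlet of $2n$ electrons in $\Omega$.

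For small cells, the second definition gives the liquid of tightly bound pairs in Eq. (2) of Ref. [2]. Any two $2b$ states are connected by two layers of local unitaries, as one sees by passing to a common refinement of their cells.

We prove three statements. First, *for every $y>0$ and $\varepsilon>0$ there is an $L$ such that, for all large $N$, some $2b$ state and some $2a$ state of range $L$ both satisfy*
$$E_0\le\langle H\rangle\le E_0+\varepsilon N.\tag3$$
Second, *there is an absolute constant $c>0$ such that, for all $y>0$ and all large $N$,*
$$E_0\le E_F-cN\frac{y^2}{1+y}.\tag4$$
Together these show that paired states beat the filled level by an extensive amount at every field. They attain the largest possible gain per electron, and they tie with the best $2a$ states. Third, *for every $N\ge2$, $y>0$ and $0<R\le D$, every state obeys*
$$\langle H\rangle\ge E_0+y\Big\langle\sum_{i\uparrow,\,j\downarrow}\Big[\Big(\frac1{r_{ij}}-\frac1R\Big)_+-\frac R{D^2}\Big]\Big\rangle,\tag5$$
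where $x_+=\max(x,0)$.

Equations (3) and (5) are the main results. Equation (4) has the small-$y$ form expected from perturbation theory, but we need it uniformly in $N$ and $y$. For short-range lattice models it is elementary that block-product states approach the ground-state energy density, and it is known that no single observable separates topological phases [6]. Equation (3) realizes this idea in the continuum, with the Coulomb interaction, starting from the dense Laughlin liquid and adding no auxiliary particles.

The idea behind Eq. (3) is that $\Phi_a$ and $\Phi_b$ occupy few states in a large cell. Their content can therefore be compressed [7] into a small fraction of the electrons. The remaining electrons are placed in pieces of the exact ground state, of size $\lambda\ll L$. We take $N\to\infty$, then $L\to\infty$, then $\lambda\to\infty$, and $o(N)$ refers to this order of limits. Constants $C$ may depend on $y$. Constants $C_\lambda$ and $c_\lambda>0$ may also depend on $\lambda$.

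We begin with two electrostatic facts. Write $1/r=w(r)+u(r)$, where $w=2-r$ for $r<1$ and $w=1/r$ otherwise. Then $u\ge0$ vanishes for $r\ge1$. The kernel $w$ is the interaction of two charges smeared over three-dimensional shells of radius $1/2$, so $\|f\|^2=\iint fwf$ is a squared norm.

Suppose each $f_\alpha$ is neutral and supported in a ball of radius at least 1, and that the tripled balls have bounded overlap. Then
$$\Big\|\sum_\alpha f_\alpha\Big\|^2\le C\sum_\alpha\|f_\alpha\|^2.\tag6$$
Indeed, $\|f\|$ is the supremum of $\int f_{\rm smeared}\,\phi$ over potentials with $\int_{\mathbb R^3}|\nabla\phi|^2=4\pi$. In the term $f_\alpha$, we may subtract from $\phi$ its mean over the tripled ball and cut it off there. The Poincaré and Schwarz inequalities then give Eq. (6).

For a random set $X$ of electrons with point density $\rho_X$ and mean density $b\le\varrho$, let $I[X]$ be its mean pair energy minus the Hartree energy of $b$. This quantity is additive over independent sets, and
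$$I[X]=\tfrac12\langle\|\rho_X-b\|^2\rangle+\Big\langle\sum_{i<j}u(r_{ij})\Big\rangle-\int b-\tfrac12\iint bub.\tag7$$
In particular $I[X]\ge-C\int b$. Likewise, every configuration of $2N$ electrons, with point density $\rho$, has
$$U=\tfrac12\|\rho-\varrho\|^2+\sum_{i<j}u(r_{ij})-2N-\tfrac12\iint\varrho u\varrho.\tag8$$

We next bound the entanglement of $\Lambda_m$ for $m=1,2$, using the counting of edge states familiar from Ref. [8]. Consider a cap about $z=0$ with area fraction $a$, and put $Q=m(N-1)$. By rotation invariance, each orbital $z^j$ has occupation $N/(Q+1)$. Its weight in the cap is $\omega_j={\rm Prob}(B>j)$, where $B$ is binomial with parameters $Q+1$ and $a$. The mean total degree in the cap is therefore
$$\frac N{Q+1}\sum_j j\omega_j=\frac{NQa^2}2.$$
With $n$ particles in the cap, their wavefunction is $\prod(z_i-z_j)^m$ times a symmetric polynomial of degree $d\ge0$. Subtracting $m\langle n(n-1)\rangle/2$ from the total degree gives
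$$\langle d\rangle=\frac m2\big[Na(1-a)-{\rm Var}\,n\big].\tag9$$
Thus ${\rm Var}\,n\le Na$ and $\langle d\rangle\le Na$. The reduced state commutes with $n$ and $d$. At fixed $n$ and $d$, its rank is at most the number of partitions of $d$, which is at most $e^{\pi\sqrt{2d/3}}$. The entropy of the cap is therefore at most $C(1+\sqrt{Na})$.

Now take the cells to be the Voronoi cells of a maximal $L/2$-separated set. They are convex, and each contains a cap of radius $L/4$. For any $\eta>0$, a cell can be filled up to an area fraction $\eta$ with a number of disjoint caps that depends only on $\eta$ [9]. The entropies of these caps sum to $O(L)$.

The entropy of the remainder is at most $\sum_j\gamma(n_j)$, where $n_j$ are its natural occupation numbers and $\gamma(x)=(1+x)\ln(1+x)-x\ln x$. The $n_j$ sum to at most $C\eta L^2$. They are also bounded by the weights $\omega_j$ of a cap enclosing the cell, and $\omega_j\le e^{-j}$ for $j\ge J_0=CL^2$. By concavity, the remainder has entropy at most $J_0\gamma(C\eta)+C$. Since $\eta$ is arbitrary, subadditivity shows that a cell has entropy $o(L^2)$.

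For either reference state $\Phi_a$ or $\Phi_b$, split the reduced state of $\Omega$ into sectors of electron number $N_\Omega$ and spin $s$. For $\Phi_b$, $N_\Omega$ is twice the boson number and $s=0$. Within each sector, label the eigenmultiplets $k=1,2,\dots$ by decreasing weight. The $k$th weight is at most $1/k$, so $\langle\ln k\rangle$ is bounded by the entropy:
$$\langle\ln k\rangle=o(L^2).\tag{10}$$

We also need the tail of $k$. Let $J$ be the larger of $J_0$ and the index of the highest occupied natural orbital of $\Omega$. The bound on $\omega_j$ shows that $J/L^2$ has bounded moments of all orders. The states built from $J$ orbitals number at most the right side of
$$k\le\big[e(1+2J/N_\Omega)\big]^{N_\Omega}.\tag{11}$$
The leading eigenvectors carry more weight than any other subspace of equal dimension. Hence Eq. (11) holds in each sector in the sense of stochastic domination.

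The last property of the reference states that we need concerns the charges $\delta_\Omega=N_\Omega-\varrho|\Omega|$:
$$\langle\delta_\Omega^2+s^2\rangle\le CL^2,\qquad\Big\langle\Big\|\sum_\Omega\delta_\Omega\frac{1_\Omega}{|\Omega|}\Big\|^2\Big\rangle\le\frac{CN}L.\tag{12}$$
To prove this, let $\mathcal G$ be $-\ln r$ minus its mean over the sphere, so that $|\Lambda_m|^2\propto\exp(-m\sum_{i\ne j}\mathcal G)$. The mean of $\sum_{i\ne j}\mathcal G$ decreases with $m$. For $m=1$ the correlation function is $1-(1-r^2/D^2)^{N-1}$, and this mean equals $-N\ln D+O(N)$.

Smear each particle over a unit cap, and let $\mathbf E$ be the gradient field on the sphere whose divergence is the smeared density minus its mean. Smearing raises $\mathcal G$ by at most $C/N$, and each self-energy is $\ln D+O(1)$. Therefore
$$2\pi\int|\mathbf E|^2\le\sum_{i\ne j}\mathcal G(r_{ij})+N\ln D+CN,$$
and rotation invariance gives $\langle|\mathbf E|^2\rangle\le C$ at every point.

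By Gauss's law, $\delta_\Omega=\sum_{\Omega'}F_{\Omega\Omega'}$, summed over boundedly many neighbors. The antisymmetric quantity $F_{\Omega\Omega'}$ consists of the flux through the common edge and the charge moved between the two cells by smearing. The bounds on $\mathbf E$ and ${\rm Var}\,n$ give $\langle F_{\Omega\Omega'}^2\rangle\le CL^2$. Applying Eq. (6) to the dipoles $F_{\Omega\Omega'}(1_\Omega/|\Omega|-1_{\Omega'}/|\Omega'|)$ proves the charge bounds. For $\Phi_a$ we treat each spin separately and use $\langle s(s+1)\rangle=3\langle S_z^2\rangle$.

We now cut the exact ground state into pieces. First average it over rotations of space and spin, so that its density is $\varrho$. From $E_0\le E_F$ and Eq. (8), the means of $K$, $U$ and $\sum u$ are $O(N)$. The number of electrons in any unit patch therefore has a bounded second moment.

We use the following theorem of Graf and Schenker [10]. Tile $\mathbb R^3$ with their congruent tetrahedra, scaled to diameter $\lambda$ and moved by a uniformly random rigid motion. If $P(r)$ is the probability that two points at distance $r$ share a tile, then $(1-P(r))/r$ is positive definite and equals $C/\lambda$ at $r=0$. Let $X_A$ denote the electrons in tile $A$. Averaging over tilings, as we do from here on,
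$$\sum_AI[X_A]\le\langle U\rangle+CN/\lambda.\tag{13}$$

Let $\chi_A$ rise smoothly from 0 to 1 as the distance along the sphere from the boundary of $A$ goes from 3 to 4. Localizing with $\chi_A$ [11] produces a mixed state in $A$, in which each electron is retained with probability $\chi_A^2$. By the IMS localization formula, the kinetic energies of these states sum to at most $\langle K\rangle+CN/\lambda$.

Two points at distance $r$ both lie within 4 of the faces of the same tile with probability at most $C/[\lambda(1+r)]$. The first condition costs a factor $C/\lambda$, and the direction to the second point is then uniform. The probability vanishes for $r>\lambda$. The squared norms of the removed charges thus sum, on average, to at most $CN\lambda^{-1}\ln\lambda$. By Eqs. (7) and (13) and the Schwarz inequality, localization raises $\sum_AI$ by at most $CN(\lambda^{-1}\ln\lambda)^{1/2}$.

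Discard all tiles within $2\lambda$ of a cell boundary, at a cost of at most $CN\lambda/L$. We call the product of the remaining tile states in $\Omega$ its *core*. The mean density of the core is $\varrho\chi^2$, where $\chi^2=\sum\chi_A^2$. Let $\mu=\varrho(1-\chi^2)$ be the vacated density and $M_\Omega=\int_\Omega\mu$. Then
$$M_\Omega\ge c_\lambda L^2,\qquad\sum_\Omega M_\Omega=o(N),\tag{14}$$
the first for every tiling and the second on average.

The tile states are independent and spin-rotation invariant. Hence the electron number $N_c$ and spin $S_c$ of a core satisfy ${\rm Var}\,N_c+\langle S_c^2\rangle\le C_\lambda L^2$. Replace the core by the vacuum whenever
$$|N_c-\langle N_c\rangle|+S_c>M_\Omega/8.$$
This event has probability at most $C_\lambda/L^2$. The mean density becomes $b=\varrho-\mu-\zeta$, with $0\le\zeta\le\varrho$ and $\int_\Omega\zeta\le C_\lambda$, and the variance bound on $N_c$ persists. The kinetic and pair energies can only fall, while the Hartree energy changes by at most $C_\lambda L$ per cell. We conclude that
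$$\sum_\Omega(K+yI)[{\rm core}]\le E_0+o(N).\tag{15}$$

We can now define $T_\Omega$. Choose in $\Omega$ a maximal 3-separated set of *sites* $\alpha$ among the points at distance at least 2 from $\partial\Omega$ and from the support of $\chi$. Every point where $\mu>0$ is near a tile boundary or in a discarded tile, so it lies within a bounded distance of a site of its own cell. Let $p_\alpha\le C$ be the $\mu$-mass for which $\alpha$ is the nearest such site.

Independently in each cell, draw one spin multiplet from the core mixture. Call a sector of the reference state *regular* if $|\delta_\Omega|+s\le M_\Omega/8$. By Eq. (12), irregular sectors have total probability at most $C_\lambda/L^2$. In a regular sector we keep the core and add $q=N_\Omega-N_c$ electrons, so that $q\ge3M_\Omega/4$. In an irregular sector we omit the core and take $q=N_\Omega$.

For each sector, send these $q$ electrons independently to the sites, with probabilities $p_\alpha/M_\Omega$. At a site receiving $q_\alpha$ electrons, confine each to its own dot of radius proportional to $q_\alpha^{-1/2}$. The dots form a grid within distance $1/2$ of the site.

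In all cases $q-2(s+S_c)$ is even and nonnegative, where $S_c=0$ if there is no core. The dots therefore possess a multiplet of spin $s+S_c$, which we couple to the core to make spin $s$.

Finally, list the $q$-tuples of positive integers in order of increasing maximum. The $k$th tuple has entries at most $\lceil k^{1/q}\rceil$. Let $T_\Omega$ send the $k$th reference multiplet to the state in which the dots occupy the Dirichlet levels given by this tuple.

The images are orthonormal and have the correct number and spin. Because the reduced reference state has finite rank, $T_\Omega$ extends to a map of the required kind. It remains to bound the energy, averaged over all the random choices.

We first treat the Coulomb energy. It commutes with every $N_\Omega$ and $s$, so we may condition on them. The core positions are then distributed as in the drawn multiplets, independently of the dots, because all members of a multiplet have the same spatial distribution. We shall use only the locations of the dots, so interference between different labels $k$ plays no role.

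Write $\rho-\varrho=\sigma+\tau$, where $\sigma=\rho_{\rm core}-b$ includes the cores that were drawn but omitted. Within a site, $\sum u\le Cq_\alpha^2$. The kernel $u$ does not connect a site to other sites or to a core. Equations (7) and (8) give
$$\langle U\rangle\le\sum_\Omega I[{\rm core}]+\Big\langle\|\sigma\|\|\tau\|+\tfrac12\|\tau\|^2+C\sum_\alpha q_\alpha^2\Big\rangle,\tag{16}$$
and $\langle\|\sigma\|^2\rangle\le CN$ by Eqs. (7) and (15).

In one cell, the mean of $\sum q_\alpha^2$ at fixed $q$ is at most $q+Cq^2/M_\Omega$. The variance bounds give $\langle(q-M_\Omega)^2\rangle\le C_\lambda L^2$, so $\langle\sum q_\alpha^2\rangle\le CM_\Omega+C_\lambda$. The part of $\tau$ in this cell is
$$\tau_\Omega=\Big(\rho_{\rm dots}-\frac q{M_\Omega}\mu\Big)+\Big(\frac q{M_\Omega}-1\Big)\mu-\zeta-1_{\rm irregular}\,\rho_{\rm core}.\tag{17}$$

In the first bracket, move the dots and $\mu$ onto their sites. By Eq. (6), the displaced charges have mean squared norm at most $C(q+q^2/M_\Omega)$. What is left is a sum of $q$ independent terms of zero mean, with mean squared norm at most $2q$.

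Each of the other three terms has mean squared norm at most $C_\lambda L$. For the second we use $\|\mu1_\Omega\|^2\le CLM_\Omega$, and for the third $\|\zeta1_\Omega\|^2\le CL\int_\Omega\zeta$. For the fourth, $\langle\|\rho_{\rm core}\|^2\rangle\le CL^3$ and the core is independent of the sector.

The net charge of $\tau_\Omega$ is $\delta_\Omega-(N_c-\langle N_c\rangle)$. Spread it uniformly over the cell. By Eq. (12) and the independence of the cores, these spread charges together have mean squared norm at most $C_\lambda N/L$. The rest of $\tau$ is neutral in each cell, so Eq. (6) yields
$$\langle\|\tau\|^2\rangle\le C\sum_\Omega M_\Omega+C_\lambda N/L=o(N).\tag{18}$$
Thus $\langle U\rangle$ exceeds $\sum I[{\rm core}]$ by at most $o(N)$.

The kinetic cost is also small. It is a sum over cells, and the reduced state of each cell is diagonal in $k$. The $j$th level of a dot has energy at most $Cjq_\alpha$. At fixed $k$ and $q$, the dots in one cell therefore cost on average at most
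$$Ck^{1/q}\,(q+q^2/M_\Omega).\tag{19}$$

In regular sectors, $c_\lambda L^2\le q\le N_\Omega\le CL^2$. Equation (10) shows that $k^{1/q}\le2$ except with probability $o(1)$, and Eq. (11) bounds the second moment of $k^{1/q}$ by $C_\lambda$. Also $q\le5M_\Omega/4$, unless the core was replaced by the vacuum. These sectors contribute at most $CM_\Omega+o(L^2)$.

In irregular sectors, $q=N_\Omega$, and Eq. (11) bounds the cost by $C(N_\Omega+J)(1+N_\Omega/M_\Omega)$. Since $\langle N_\Omega^21_{\rm irregular}\rangle\le C_\lambda L^2$ and $\langle J^2\rangle\le CL^4$, they contribute at most $C_\lambda L$.

By Eq. (14), the dots cost $o(N)$ in total. Together with Eqs. (15), (16) and (18), this bounds the averaged energy by $E_0+o(N)$. Some realization of the random choices does at least as well as the average, which proves Eq. (3).

We turn to the gain over the filled level, Eq. (4). Here all constants are absolute. Choose a number proportional to $N$ of well-separated unit caps $\beta$, each carrying a copy $f_\beta$ of a fixed smooth radial bump. Put $h_\beta=-\nabla^2f_\beta$ and $A_\beta=\sum_{i\uparrow}h_\beta(z_i)$, so that $\langle A_\beta\rangle=0$ in $\Phi_a$.

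For fixed up-spin positions, carry the down spins along the flow of $-\nabla f_\beta$ for a time $tA_\beta$, including the Jacobian and the parallel transport of the phase. This operation is unitary. It changes the conditional down-spin density by
$$\delta\rho_\downarrow=-\tfrac12\varrho\,t\sum_\beta A_\beta h_\beta+O(t^2).$$
For $|t|\le1$, Taylor remainders in a cap are bounded by $Ct^2e^{C|A_\beta|}$. These have bounded moments, because the number of particles of $\Lambda_1$ in a cap is a sum of independent Bernoulli variables.

The change in $K$ is a sum of local terms. Its part linear in $t$ vanishes because $\Phi_a$ minimizes $K$, so the change is $O(t^2N)$. The change in the down-spin exchange energy is also a sum of local terms, since the filled-level density matrix decays as a Gaussian. Its linear part vanishes because $\langle A_\beta\rangle=0$.

The density change is neutral in each cap. By Eq. (6), its Hartree energy is $O(t^2N)$. So is the interaction of its second-order part with the up spins, by the Schwarz inequality and $\langle\|\rho_\uparrow-\varrho/2\|^2\rangle\le CN$.

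The only linear term is the interaction of the first-order density change with the up spins. Expanded in spherical harmonics, it is $-t$ times a sum of nonnegative terms. As $N\to\infty$, the sum per cap tends to
$$\frac{\varrho^2}4\int\frac{d^2p}{(2\pi)^2}\,\frac{2\pi}p\,\big(1-e^{-p^2/2}\big)\,p^4|\hat f(p)|^2>0.$$
Hence $E_0\le E_F-c_1ytN+C(1+y)t^2N$ with $c_1>0$. Taking $t$ to be a small multiple of $y/(1+y)$ proves Eq. (4).

We now derive Eq. (5), which constrains the correlations between up and down spins. Rotate the down spins rigidly while leaving the up spins fixed. This changes neither $K$ nor the same-spin interactions, and the energy of the rotated state is still at least $E_0$. The infinitesimal form of this move underlies the third-moment sum rule for the spin response [12]. Averages over finite displacements have been used for classical Coulomb gases [13].

Expand $1/r=(2/D)\sum_jP_j(\cos\theta)$ in Legendre polynomials. A rotation through an angle $\vartheta$ about a uniformly random axis multiplies the $j$th term by
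$$\frac{\sin[(j+\frac12)\vartheta]}{(2j+1)\sin(\vartheta/2)}.$$
The Mehler–Dirichlet formula states that $\sum_jP_j(\cos\theta)\cos[(j+\frac12)t]$ equals $[2(\cos t-\cos\theta)]^{-1/2}$ for $t<\theta$ and vanishes for $t>\theta$. Integrating it over $0<t<\vartheta$, we find the averaged interaction
$$\varphi_a(r)=\frac1a\int_0^{\min(a,r)}\frac{dx}{\sqrt{1-x^2/D^2}\,\sqrt{r^2-x^2}},\qquad a=D\sin\frac\vartheta2.\tag{20}$$

The function
$$W(x)=\frac2{\pi R}\Big[1-\sqrt{(1-R^2/x^2)_+}\Big]$$
is nonincreasing and has unit integral over $(0,\infty)$. There is therefore a positive measure $\kappa$ with
$$\int_x^D\frac{\kappa(da)}a=W(x)\sqrt{1-x^2/D^2},$$
and its total mass is at most 1. Draw $a$ from $\kappa$. With the remaining probability apply a uniformly random rotation, which contributes a constant. Up to that constant, the averaged interaction is
$$\int_0^r\frac{W(x)\,dx}{\sqrt{r^2-x^2}}=\min\Big(\frac1r,\frac1R\Big).\tag{21}$$
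For $r>R$ we have used $\int_R^r x^{-1}\sqrt{(x^2-R^2)/(r^2-x^2)}\,dx=\frac\pi2(1-R/r)$.

Averaging thus lowers the opposite-spin interaction by $(1/r-1/R)_+$ minus a constant. Rotations preserve the mean over the sphere, so the constant is the mean of $(1/r-1/R)_+$, namely $R/D^2$. The variational principle now gives Eq. (5).

Let $g_{\uparrow\downarrow}(r)$ be the rotationally averaged correlation function of any exact ground state, normalized to unit mean. Equation (5) says that
$$\frac2R\int_0^R\Big(1-\frac rR\Big)\,g_{\uparrow\downarrow}(r)\,dr\le1\qquad\text{for all }0<R\le D.\tag{22}$$
In this weighted sense, opposite spins show no excess correlation on any length scale, at any field. The constant is sharp for every $R$, since $g_{\uparrow\downarrow}\to1$ as $y\to0$.

The same inequality limits the pair size. Let $x$ be the distance from an up spin to the nearest down spin. Keep only that neighbor's contribution to the positive part in Eq. (5), and choose $R^2=2(N-1)/N$. Every state then satisfies
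$$\frac{\langle H\rangle-E_0}N\ge y\left(\Big\langle\frac1x\Big\rangle-\sqrt{\frac{2N}{N-1}}\right).\tag{23}$$
In the thermodynamic limit the ground state therefore has $\langle1/x\rangle\le\sqrt2$.

For comparison, in $\Phi_a$ the probability that $x>r$ is at most $e^{-r^2/2}$, so $\langle1/x\rangle\ge\sqrt{\pi/2}$. However strong the interaction, it can raise $\langle1/x\rangle$ above this uncorrelated value by less than 13%.

A $2b$ state of range $L$ has $x\le L$, as does an up–down permanent whose pair function vanishes beyond $L$. Restoring units, such states cost at least $(e^2/\epsilon)(1/L-\sqrt2/l)$ per pair. Pairs smaller than $l/\sqrt2$ are thus excluded at every field. This covers the limit of pointlike pairs that motivated the trial state of Ref. [2].

These results do not identify the phase of the exact ground state. They show instead that a variational energy per electron cannot do so without a restriction on the range of the trial states, because both phases attain the same infimum. That the two phases are distinct is the premise of Refs. [1,2]; we neither use nor prove it. Our low-energy $2b$ states are singlets, but unlike the permanent state they are not homogeneous, and we have not estimated the range that Eq. (3) requires. Nor have we shown that Eq. (23) excludes the optimized permanent of Ref. [2], whose pair function has a central hole and an exponential tail.

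The arguments extend to other quantum Hall systems. The derivation of Eq. (22) used only rotation invariance, so it holds at every filling and with a Zeeman term. It also holds at every temperature, since no unitary operation lowers the energy of a Gibbs state [14]. For even $m$, the construction behind Eq. (3) applies with different constants to the liquids of charge-$me$ clusters proposed at $\nu=m$ in Ref. [2].

---

[1] A. M. Tikofsky and S. A. Kivelson, arXiv:cond-mat/9507077.

[2] F. G. Pikus and A. M. Tikofsky, arXiv:cond-mat/9606107.

[3] G. Murthy, arXiv:cond-mat/0003459.

[4] F. D. M. Haldane, Phys. Rev. Lett. **51**, 605 (1983).

[5] X. Chen, Z.-C. Gu, and X.-G. Wen, Phys. Rev. B **82**, 155138 (2010).

[6] H.-Y. Huang, R. Kueng, G. Torlai, V. V. Albert, and J. Preskill, Science **377**, eabk3333 (2022). For energy bounds at fixed circuit depth, see A. Tikku and I. H. Kim, arXiv:2210.06796.

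[7] B. Schumacher, Phys. Rev. A **51**, 2738 (1995).

[8] J. Dubail, N. Read, and E. H. Rezayi, arXiv:1207.7119; A. Sterdyniak, A. Chandran, N. Regnault, B. A. Bernevig, and P. Bonderson, arXiv:1111.2810.

[9] E. H. Lieb and J. L. Lebowitz, Adv. Math. **9**, 316 (1972).

[10] G. M. Graf and D. Schenker, Commun. Math. Phys. **174**, 215 (1995).

[11] M. Lewin, J. Funct. Anal. **260**, 3535 (2011).

[12] B. Goodman and A. Sjölander, Phys. Rev. B **8**, 200 (1973).

[13] E. Thoma, "Overcrowding and separation estimates for the Coulomb gas," Commun. Pure Appl. Math. **77** (2024).

[14] W. Pusz and S. L. Woronowicz, Commun. Math. Phys. **58**, 273 (1978).
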